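\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\sss}{\mathfrak s}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\res}{\restriction}
\newcommand{\pf}{\noindent PROOF: }
\newcommand{\eop}{\hspace{.25in}$\Box$\medskip}

\begin{document}
\title{Inner models with an analytic set of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

There are two trivial ways for the reals of an inner model to form an analytic
set: they may be countably many, or they may be all the reals. H.~Friedman
[Fr, problem 86] asked whether there is a third way for $L$. Velickovic and
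Woodin [VW] showed that there is not. Their main theorem says that if $M$ is an
inner model and $\R^M$ is analytic, then $\aleph_1^M$ is countable or $M$
contains every real. They also showed that a third way is open to other inner
models, by finding a Cohen extension of $L$ whose reals form an uncountable
$F_\sigma$ set in a larger universe. Their construction uses CH and a club in
$\omega_1$ of ordinals of uncountable cofinality in $L$. A related question of
Prikry was later settled by Groszek and Slaman [GS], who proved that an inner
model of CH which includes a perfect set contains every real. An account of both
results is given in [FV], and Lutz and Siskind [LS] refine the second one for the
Turing degrees.

Let us call $M$ {\em nontrivially analytic} if $\R^M$ is analytic, uncountable,
and different from $\R$. Our main result is that such a model has the following
three properties, each of which implies that $\aleph_1^M$ is countable. Its
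bounding number $\bb^M$ and its splitting number $\sss^M$ are countable ordinals.
There is a club in $\omega_1$ of ordinals of uncountable cofinality in $M$.
Finally, $\omega_1$ is not the successor of a cardinal of countable cofinality,
either in $M$ or in any smaller inner model. The last two statements hold for
every regular uncountable $\lambda\leq 2^{\aleph_0}$ in place of $\omega_1$.

These conclusions are sharp. The first makes three entries of Cicho\'n's diagram
countable, and each of the other seven can be uncountable. The second and third
have a converse. Under CH, {\em a nontrivially analytic inner model exists if and
only if $\omega_1$ contains a club of ordinals of uncountable cofinality in $L$
and $\omega_1$ is not the successor in $L$ of a cardinal of countable
cofinality.} Thus the club used in [VW] is necessary. The second condition is
needed as well, and should be added to the hypotheses of Theorem 6 of [VW]. We
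prove the equivalence under an assumption weaker than CH, but we have not been
able to do without any assumption.

We also remove the sharps from the version of the theorem of [VW] for
$\Sigma^1_2$ sets. In ZFC, if $\R^M$ is $\Sigma^1_2(a)$ then
$\aleph_1^M\leq\aleph_1^{L[a]}$ or $M$ contains every real. The proof shows that
the four reals in the coding lemma of [VW] can be replaced by two, and this number
is optimal. Lastly, we extend the theorem of Groszek and Slaman from inner models
of CH to inner models of Martin's Axiom.

The sections are arranged as follows. In \S1 we prove a polarized partition
property of the reals of $M$. It is applied in \S2 to prove the main theorem, part
of which we extend to projective sets under large cardinal assumptions. The
converse and the examples are in \S3. The coding by pairs is in \S4, and perfect
sets are treated in \S5.

We work in ZFC, and inner models satisfy ZFC. Cardinals, cofinalities and clubs
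are those of $V$ unless another model is named; in particular
$\cc=(2^{\aleph_0})^V$. We take $\R=\omega^\omega$, and say that $M$
{\em omits a real} if $\R^M\neq\R$. For an ordinal $\nu$ the space $\nu^\omega$
has its usual complete metric, and $f<^*g$ means that $f(n)<g(n)$ for almost all
$n$. If $U$ is a tree on $\nu\times\eta$ then $[U]$ is its set of branches and
$p[U]$ is the set of their first coordinates. For cardinal characteristics see
[Bl]. The results of [VW] are numbered as in the arXiv version.

\section{Homogeneous rectangles}

We first recall the oscillation argument of [VW, \S1] in the form we need. Let
$\lambda$ be a limit ordinal, and let $U$ be a nonempty tree on
$\lambda\times\omega$ whose nodes have strictly increasing first coordinates. A
node is {\em splitting} if the ordinals that its immediate successors append to
the first coordinate are unbounded in $\lambda$. We call $U$
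{\em $\lambda$-superperfect} if every node extends to a splitting node.

\begin{lemma}[{[VW]}]\label{osc}
If $U$ is $\lambda$-superperfect and $p[U]\subseteq M$, then $M$ contains every
real.
\end{lemma}

\pf Given $r\in 2^\omega$, form a sequence $i_0,i_1,\ldots$ by writing $012$ for
each $0$ in $r$ and $021$ for each $1$. Start with three copies of a splitting
node $t$, numbered $0,1,2$. At step $k$ extend the node numbered $i_k$, first by
an ordinal larger than all those used so far, and then on to a splitting node. In
the limit we obtain $f_0,f_1,f_2\in p[U]$. List the values $f_i(n)$, for $i<3$ and
$n\geq|t|$, in increasing order, replace each value by its index $i$, and delete
consecutive repetitions. The result is $i_0,i_1,\ldots$, so $r\in M$. \eop

\begin{cor}\label{bdd}
If $M$ omits a real, then every analytic subset of $\R^M$ is covered by countably
many compact sets.
\end{cor}

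\pf By a theorem of Kechris and Saint Raymond (see [Ke, \S21.F]), an analytic set
which is not so covered includes all branches of a tree on $\omega$ in which every
node extends to one with infinitely many immediate successors. Replace each branch
$f$ by $n\mapsto\sum_{i\leq n}(f(i)+1)$, add a dummy second coordinate, and apply
Lemma \ref{osc}. \eop

Since $M$ satisfies choice, a representation of its reals gives one of its
$\omega$-sequences of ordinals below its continuum.

\begin{lemma}\label{tree}
If $\R^M$ is analytic and $\omega\leq\nu\leq\cc^M$, then there is a tree $U$ on
$\nu\times\omega$ such that $p[U]=\nu^\omega\cap M$.
\end{lemma}

\pf Let $\R^M=p[T]$ with $T$ a tree on $\omega\times\omega$, and fix in $M$ a
sequence $\langle x_\xi:\xi<\nu\rangle$ of distinct reals. For $f\in\nu^\omega$
let $y_f$ be the real whose $n$th column is $x_{f(n)}$. Then $f\in M$ if and only
if $y_f\in M$. As $f\mapsto y_f$ is continuous, the set
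$\{(f,w):(y_f,w)\in[T]\}$ is closed, and is therefore of the form $[U]$. \eop

\begin{lemma}\label{baire}
Let $\lambda$ be regular and uncountable, let $\nu<\lambda$, and let $U$ be a tree
on $\nu\times\omega$. Suppose $p[U]\times p[U]$ is covered by closed sets $H_n$,
$n<\omega$. If $f_\alpha,g_\alpha\in p[U]$ for $\alpha<\lambda$, then there are
$n$ and sets $I,J\subseteq\lambda$ of size $\lambda$ such that
$(f_\alpha,g_\beta)\in H_n$ for all $\alpha\in I$ and $\beta\in J$.
\end{lemma}

\pf Choose $b_\alpha\in[U]$ with first coordinate $f_\alpha$. There are fewer than
$\lambda$ nodes. So after discarding fewer than $\lambda$ indices we may assume
that every node which lies on some $b_\alpha$ lies on $\lambda$ many of them. Let
$Z\subseteq[U]$ be the closure of the set of remaining $b_\alpha$. Every nonempty
open subset of $Z$ contains $b_\alpha$ for $\lambda$ many $\alpha$. Define $Z'$ in
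the same way from the $g_\alpha$. The preimages of the $H_n$ are closed and cover
the complete metric space $Z\times Z'$. By the Baire category theorem one of them
includes a nonempty open rectangle, and its sides give $I$ and $J$. \eop

Say that $B\subseteq\nu^\omega\times\nu^\omega$ is {\em Borel over $M$} if $B$ and
its complement are the projections of two trees on $\nu\times\nu\times\omega$
which belong to $M$. A Borel relation on $\R$ with a code in $M$ is Borel over
$M$. So is the relation $<^*$ on $\nu^\omega$. Indeed, $f<^*g$ is witnessed by any
real $w$ such that $f(n)<g(n)$ for all $n\geq w(0)$, and its failure by any $w$
such that $w(k)\geq k$ and $f(w(k))\geq g(w(k))$ for all $k$.

The next theorem recalls Kunen's theorem [Ku] that there are no long well-ordered
$<^*$-chains in the Cohen model, and the homogeneity principles which have been
abstracted from that model (see [BF]). Here nothing is assumed about how $M$ was
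obtained.

\begin{thm}\label{rect}
Suppose $\R^M$ is analytic and $M$ omits a real. Let $\lambda$ be regular and
uncountable, let $\omega\leq\nu<\lambda$ with $\nu\leq\cc^M$, and let
$B\subseteq\nu^\omega\times\nu^\omega$ be Borel over $M$. If
$f_\alpha,g_\alpha\in\nu^\omega\cap M$ for $\alpha<\lambda$, then there are
$I,J\subseteq\lambda$ of size $\lambda$ such that
$\{(f_\alpha,g_\beta):\alpha\in I,\ \beta\in J\}$ is included in $B$ or disjoint
from $B$. In particular, it is not the case that $(f_\alpha,g_\beta)\in B$ for all
$\alpha<\beta$ and $(f_\alpha,g_\beta)\notin B$ for all $\alpha>\beta$.
\end{thm}

\pf Let $T_0,T_1\in M$ project to $B$ and to its complement. By Corollary
\ref{bdd} there are compact sets $K_j$, $j<\omega$, which cover $\R^M$. Put
$$
H_{i,j}=\{(f,g):(f,g,w)\in[T_i]\mbox{ for some }w\in K_j\}.
$$
This set is closed because $K_j$ is compact, and it is included in $B$ or disjoint
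from $B$. If $f,g\in M$ and $(f,g)\in p[T_i]$, then by the absoluteness of
well-foundedness there is a witness $w$ in $M$. Hence the $H_{i,j}$ cover
$(\nu^\omega\cap M)^2$, and Lemmas \ref{tree} and \ref{baire} give $I$ and $J$.
The last assertion holds because $I$ and $J$ are both unbounded in $\lambda$. \eop

\section{Main theorem}

Many cardinal characteristics come in dual pairs. For a relation $B$ on $\R$, let
$\bb(B)$ be the least size of a set $X$ for which no $y$ satisfies
$X\times\{y\}\subseteq B$. Let $\dd(B)$ be the least size of a set $Y$ such that
for every $x$ there is $y\in Y$ with $(x,y)\in B$. We consider only relations for
which both are defined. The pairs $(\bb,\dd)$ and $(\sss,\rr)$, and the pairs
(non, cov) for the meager and the null ideals, all arise in this way from Borel
relations coded in $L$.

\begin{thm}\label{main}
Suppose $M$ is an inner model which omits a real and $\R^M$ is analytic.
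\begin{enumerate}
\item[(a)] $\bb^M$ and $\sss^M$ are countable. For every Borel relation $B$ coded
in $M$, at least one of $\bb(B)^M$ and $\dd(B)^M$ is countable.
\end{enumerate}
If in addition $\R^M$ is uncountable, then the following hold for every regular
uncountable $\lambda\leq\cc$.
\begin{enumerate}
\item[(b)] There is a club in $\lambda$ no member of which has cofinality $\omega$
in $M$.
\item[(c)] There is no inner model $N\subseteq M$ in which $\lambda$ is the
successor of a cardinal of cofinality $\omega$.
\end{enumerate}
\end{thm}

\pf (a) Let $\kappa=\omega_1^V$, which is a cardinal of $M$. Suppose that
$\bb(B)^M$ and $\dd(B)^M$ are both at least $\kappa$. Working in $M$, choose reals
$x_\alpha$ and $y_\alpha$ by recursion on $\alpha<\kappa$. First use
$\dd(B)\geq\kappa$ to find $x_\alpha$ with $(x_\alpha,y_\beta)\notin B$ for all
$\beta<\alpha$. Then use $\bb(B)\geq\kappa$ to find $y_\alpha$ with
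$(x_\beta,y_\alpha)\in B$ for all $\beta\leq\alpha$. These sequences contradict
Theorem \ref{rect}. As $\bb\leq\dd$ holds in $M$, it follows that $\bb^M$ is
countable.

Now suppose $\sss^M\geq\kappa$. Then $\rr^M<\kappa$ by what we have just shown,
and $\dd^M\geq\sss^M\geq\kappa$. Fix in $M$ a family $\cal R$ of fewer than
$\kappa$ infinite subsets of $\omega$ such that no set splits all of them. In $V$
this family is countable. For $a\in\cal R$ and $k<\omega$ consider the closed sets
$$
H_{a,k}=\{(f,g):f(n)\leq g(n)\mbox{ for all }n\in a\setminus k\},\qquad
H'_{a,k}=\{(f,g):(g,f)\in H_{a,k}\}.
$$
They cover $\R^M\times\R^M$, since for $f,g\in M$ the set $\{n:f(n)\leq g(n)\}$
fails to split some member of $\cal R$.

In $M$ choose increasing functions $f_\alpha$, $\alpha<\kappa$, such that
$f_\alpha$ is not eventually dominated by any of the functions
$n\mapsto f_\beta(\min(a\setminus n))$ with $\beta<\alpha$ and $a\in\cal R$. This
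is possible as $\dd^M\geq\kappa$. If $\beta<\alpha$ and $a\in\cal R$, then
$f_\alpha(n)>f_\beta(n)$ for infinitely many $n\in a$. So
$(f_\alpha,f_\beta)\notin H_{a,k}$ when $\alpha>\beta$, and
$(f_\alpha,f_\beta)\notin H'_{a,k}$ when $\alpha<\beta$. This contradicts Lemma
\ref{baire}.

\medskip

From now on $\R^M$ is uncountable. Being analytic it has size $\cc$, and so
$\lambda\leq\cc^M$.

\medskip

(b) Suppose that $S=\{\delta<\lambda:\cf^M(\delta)=\omega\}$ is stationary. Take
$U$ with $p[U]=\lambda^\omega\cap M$ from Lemma \ref{tree}. For each
$\delta\in S$ choose a branch $b_\delta=(f_\delta,w_\delta)$ of $U$ such that
$f_\delta$ is strictly increasing and cofinal in $\delta$. Let $U^*$ be the tree
of nodes which lie on $b_\delta$ for stationarily many $\delta\in S$.

The set of $\delta\in S$ with $b_\delta\notin[U^*]$ is nonstationary. Otherwise
there would be one $n$ such that $b_\delta\res n\notin U^*$ for stationarily many
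$\delta$. By Fodor's lemma $b_\delta\res n$ would be constant on a stationary set
of these $\delta$, contrary to the definition of $U^*$. Remove this nonstationary
set from $S$.

We claim that $U^*$ is $\lambda$-superperfect. Given $t\in U^*$, let
$S_t=\{\delta\in S:t\subseteq b_\delta\}$. This set is unbounded in $\lambda$ and
$\delta=\sup_n f_\delta(n)$, so there is a least $n$ for which
$\{f_\delta(n):\delta\in S_t\}$ is unbounded. Clearly $n\geq|t|$. By the
minimality of $n$ there are fewer than $\lambda$ nodes $b_\delta\res n$ with
$\delta\in S_t$. Since $\lambda$ is regular, one of them is a splitting node of
$U^*$. This proves the claim. But $p[U^*]\subseteq M$, so by Lemma \ref{osc} every
real is in $M$, a contradiction.

\medskip

(c) Suppose $\lambda=(\nu^+)^N$, where $\nu$ is a cardinal of cofinality $\omega$
in $N$. Then $N$ has a $<^*$-increasing sequence of length $\lambda$ in
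$\nu^\omega$. For $\nu=\omega$ this is clear. For $\nu>\omega$, work in $N$ and
take regular cardinals $\nu_n$ increasing to $\nu$. Any family of at most $\nu$
members of $\prod_n\nu_n$ is an increasing union of families $F_n$ with
$|F_n|<\nu_n$, and so it is $<^*$-bounded by
$n\mapsto\sup\{f(n)+1:f\in F_n\}$. The sequence can therefore be built by
recursion. Its terms lie in $M$, which contradicts Theorem \ref{rect} for the
relation $<^*$. \eop

Part (b) is related to a theorem of Gitik [Gi], by which an inner model that
includes a club subset of $[\omega_2]^{\aleph_0}$ contains every real.

To extend (a) to projective sets we use the following covering theorem from [So].
It is due to Solecki for analytic sets, and to Martin in the form stated here.
{\em If $A\subseteq\R$ is weakly homogeneously Souslin and $\cal F$ is any family
of closed sets, then either $A$ is covered by countably many members of $\cal F$,
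or $A$ has a $G_\delta$ subset which is not so covered.}

\begin{thm}\label{whs}
Conclusion (a) of Theorem \ref{main} holds whenever $M$ omits a real and $\R^M$ is
weakly homogeneously Souslin. In particular it holds if $M$ omits a real, $\R^M$
is ${\bf\Sigma}^1_{n+2}$, and there are $n$ Woodin cardinals with a measurable
cardinal above them.
\end{thm}

\pf The proof of (a) used only two facts about $\R^M$: that it is covered by
countably many compact sets, and that it satisfies the conclusion of Lemma
\ref{baire} for $\lambda=\omega_1$. The first follows from Corollary \ref{bdd} and
the covering theorem for the family of compact sets.

For the second, let $\cal F$ consist of the closed sets which contain $f_\alpha$
for only countably many $\alpha$. Countably many of these cannot cover $\R^M$, so
they cannot cover some $G_\delta$ set $G\subseteq\R^M$. Remove from $G$ all
relatively open sets which can be so covered. What remains is a nonempty Polish
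space $Z$, and the closure of each nonempty open subset of $Z$ contains $f_\alpha$
for uncountably many $\alpha$. Define $Z'$ likewise from the $g_\alpha$. Some $H_n$
includes a nonempty open rectangle of $Z\times Z'$, and hence the product of the
closures of its sides.

Under the stated large cardinal assumption every ${\bf\Sigma}^1_{n+2}$ set is
weakly homogeneously Souslin, by [MS]. \eop

The same assumption is used in Theorem 5 of [VW] to show that $\aleph_1^M$ is
countable.

\section{Adding $F_\sigma$ sets of generic reals}

In this section we prove the converse of Theorem \ref{main}. The construction
follows the idea of [VW, \S3], which is to spread a perfect set of mutually generic
reals over the coordinates of a large product. Sets of coordinates that meet each
countable set of the ground model finitely are used for a similar purpose by Gitik
and Golshani [GG].

Call a set {\em $L$-countable} if it belongs to $L$ and is countable there. A
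{\em finitary partition} of a constructible set of ordinals is a partition into
nonempty $L$-countable pieces such that every $L$-countable set meets only
finitely many pieces. The partition itself need not be in $L$.

\begin{thm}\label{constr}
Let $\mu=\cc$, and suppose that $\mu$ has a finitary partition. Then there is an
$L$-generic $G$ for adding $\mu$ Cohen reals such that $\R^{L[G]}$ is an
uncountable $F_\sigma$ set and $L[G]$ omits a real. The same holds for random
reals.
\end{thm}

\pf First note that $\aleph_1^L$ is countable. Otherwise $\omega_1$ would meet
infinitely many pieces, and then so would some countable ordinal, which would be
$L$-countable. Thus only countably many Borel sets and Borel functions are coded in
$L$. By Mycielski's theorems for category and for measure [My1, My2], there is a
perfect set $P\subseteq2^\omega$ such that every finite tuple of distinct points
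of $P$ is generic over $L$. Here and below, generic means Cohen generic in the
first case and random in the second.

The partition has $\cc$ pieces, so we may index it as $\{X_d:d\in P\}$. For each
$d$ fix a constructible bijection $e_d:X_d\times\omega\to\omega$, and define
$G:\mu\times\omega\to2$ by
$$
G\res(X_d\times\omega)=d\circ e_d.
$$
An $L$-countable subset of $\mu$ is included in a set
$X=X_{d_1}\cup\cdots\cup X_{d_n}$ with the $d_i$ distinct. The function
$G\res(X\times\omega)$ is obtained from $(d_1,\ldots,d_n)$ by a constructible
renaming of coordinates, so it is generic over $L$. By the countable chain
condition $G$ is generic over $L$, and every real of $L[G]$ lies in one of the
models $L[d_1,\ldots,d_n]$. Conversely, all these models are included in $L[G]$.

Let $P^{(n)}$ be the set of $n$-tuples of distinct points of $P$, which is
$\sigma$-compact. We have shown that $\R^{L[G]}$ is the union of the countably
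many sets $F[P^{(n)}]$, where $F:(2^\omega)^n\to\R$ is a Borel function coded in
$L$. In the Cohen case $F$ is continuous on a dense $G_\delta$ set coded in $L$,
and this set includes $P^{(n)}$. In the random case Lusin's theorem, applied in
$L$, gives countably many compact sets on each of which $F$ is continuous and
whose union has measure one. This union includes $P^{(n)}$. In both cases
$F[P^{(n)}]$ is $\sigma$-compact.

So $\R^{L[G]}$ is $F_\sigma$, and it is uncountable because it includes $P$.
Finally $\aleph_1^{L[G]}=\aleph_1^L$ is countable, and a real coding this ordinal
is not in $L[G]$. \eop

The next lemma produces finitary partitions.

\begin{lemma}\label{part}
Let $\mu$ be an ordinal. Suppose that the following hold for every
$\delta\leq\mu$ which is an uncountable cardinal in $L$.
\begin{enumerate}
\item[(i)] If $\delta$ is regular in $L$, then there is a club in $\delta$ no
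member of which has cofinality $\omega$ in $L$.
\item[(ii)] If $\cf^L(\delta)=\omega$, then $(\delta^+)^L$ has countable
cofinality.
\end{enumerate}
Then $\mu$ has a finitary partition.
\end{lemma}

\pf We show that every constructible $E\subseteq\mu$ has a finitary partition, by
induction on $\delta=|E|^L$. This is trivial for $\delta\leq\omega$. Otherwise we
use a constructible bijection to assume that $E=\delta$. By the induction
hypothesis it suffices to partition $\delta$ into constructible sets of
$L$-cardinality less than $\delta$ so that every $L$-countable set meets only
finitely many of them.

Suppose first that $\rho=\cf^L(\delta)>\omega$. Take a club in $\rho$ as in (i),
and let $C$ be its image under a constructible map from $\rho$ to $\delta$ which is
increasing, continuous and cofinal. Then $\delta$ and all limit points of $C$ have
uncountable cofinality in $L$. Cut $\delta$ into intervals at the points of $C$. If
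an $L$-countable set met infinitely many intervals, it would be unbounded in the
supremum of the first $\omega$ of them. This supremum is $\delta$ or a limit point
of $C$, a contradiction.

Now suppose that $\cf^L(\delta)=\omega$. In $L$, enumerate the countable subsets
of $\delta$ in order type $\delta^+$. By (ii) this family is a countable union of
proper initial segments. Each of these is a countable union of constructible
families of $L$-cardinality less than $\delta$. Taking the union of each such
family, we obtain constructible sets $E_k$, $k<\omega$, of $L$-cardinality less
than $\delta$, such that every $L$-countable subset of $\delta$ is included in one
of them. The sets $E_k\setminus\bigcup_{j<k}E_j$ are as required. \eop

The assumption of the following theorem holds under CH, since an ordinal
$\delta\leq\omega_1$ of uncountable cofinality is $\omega_1$ itself.

\begin{thm}\label{char}
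Assume that every regular cardinal $\delta\leq\cc$ of $L$ is either regular or of
countable cofinality in $V$. Then the following are equivalent.
\begin{enumerate}
\item[(1)] There is a nontrivially analytic inner model.
\item[(2)] There is an inner model whose reals form an uncountable $F_\sigma$ set
different from $\R$.
\item[(3)] Every regular uncountable $\lambda\leq\cc$ contains a club no member of
which has cofinality $\omega$ in $L$, and no such $\lambda$ is the successor in
$L$ of a cardinal of cofinality $\omega$ in $L$.
\item[(4)] The ordinal $\cc$ has a finitary partition.
\end{enumerate}
The implications $(4)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)$ hold without the
assumption.
\end{thm}

\pf Theorem \ref{constr} gives $(4)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is
trivial. An ordinal of cofinality $\omega$ in $L$ has cofinality $\omega$ in every
inner model, so Theorem \ref{main} gives $(1)\Rightarrow(3)$.

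Assume (3). We check the hypotheses of Lemma \ref{part} for $\mu=\cc$. If $\delta$
is regular in $V$ then (i) is part of (3). If $\cf(\delta)=\omega$, a cofinal
$\omega$-sequence of successor ordinals is a club as in (i). For (ii), note that
$\delta<\cc$ because $\cc$ has uncountable cofinality. Hence
$(\delta^+)^L\leq\cc$. By (3) this ordinal is not regular in $V$, so it has
countable cofinality. \eop

We do not know whether (1) implies (4) in ZFC. If $0^\#$ exists then both hold,
whatever the size of the continuum.

\begin{cor}
If $0^\#$ exists, then there is an inner model whose reals form an uncountable
$F_\sigma$ set different from $\R$.
\end{cor}

\pf Let $\delta$ be regular and uncountable in $L$. If $\delta$ is a limit of
Silver indiscernibles, they form a club as in (i). Otherwise let $\gamma$ be the
largest indiscernible below $\delta$, or $0$ if there is none, and let
$i_0<i_1<\cdots$ be the first $\omega$ indiscernibles $\geq\delta$. By
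remarkability every ordinal below $\delta$ belongs, for some $n$, to the Skolem
hull of $(\gamma+1)\cup\{i_0,\ldots,i_{n-1}\}$ in $L_{i_n}$. Each hull is
constructible and has $L$-cardinality less than $\delta$, so it meets $\delta$ in
a bounded set. Thus $\cf(\delta)=\omega$. This case includes all successor
cardinals of $L$, so (i) and (ii) hold everywhere. Apply Lemma \ref{part} and
Theorem \ref{constr}. \eop

The example of [VW] is obtained by collapsing $\aleph_1^L$ to $\omega$ and then
shooting a club through the ordinals below $\aleph_2^L$ of uncountable cofinality
in $L$. There CH and (3) hold. Suppose we instead force over $L$ with
$\Coll(\omega,\aleph_\omega^L)$ and shoot such a club through
$\aleph_{\omega+1}^L$. Then CH holds and the club exists, but
$\omega_1=\aleph_{\omega+1}^L$, so (1) fails. Theorem 6 of [VW], which derives (2)
from CH and the club alone, therefore needs the second clause of (3). Its proof
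takes a countable cofinal family among the countable subsets of an interval, and
this is where the clause is required. The example given in [VW] is not affected.

We can now see that Theorem \ref{main}(a) is sharp for Cicho\'n's diagram. It
makes $\bb^M$ countable, and with it the additivities of measure and category in
$M$. In the Cohen model of Theorem \ref{constr} the covering number of the meager
ideal is at least $\omega_1^V$. In the random model the same is true of the null
ideal. Each of the other seven entries of the diagram is at least one of these two
covering numbers, and so is $\rr$. We do not know whether the almost disjointness
number or the groupwise density number of a nontrivially analytic model can be
uncountable.

\section{Coding by pairs of reals}

Write $\omega_1^x$ for the least ordinal not recursive in $x$. Lemma 1 of [VW] says
that if the ordinals $\omega_1^x$, for $x$ in an analytic set $A$, are unbounded in
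$\omega_1$, then every real is hyperarithmetic in four elements of $A$. We show
that two elements suffice, and that only one large value of $\omega_1^x$ is
needed. As in [VW], we let generic collapsing functions oscillate. The new point
is that a bit can be recorded by whether or not one function has already listed a
given value of the other.

In the next theorem $N$ is an inner model, or the transitive collapse of an
elementary submodel of $H_\theta$ for some large regular $\theta$.

\begin{thm}\label{pair}
Let $T\in N$ be a tree on $\omega\times\eta$, and suppose that
$\omega_1^x>\aleph_1^N$ for some $x\in p[T]$. Then every real is hyperarithmetic
in a pair of elements of $p[T]$.
\end{thm}

\pf Let $\kappa=\aleph_1^N$, which is countable in $V$. Fix an index $e$ such
that, for some $x\in p[T]$, the function $\{e\}^x$ is the characteristic function
of a well-ordering of $\omega$ of type $\kappa$. Call a triple $(x,w,f)$
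{\em good} if $(x,w)\in[T]$, $f:\omega\to\kappa$ is a bijection, and $\{e\}^x$ is
the characteristic function of $\{(i,j):f(i)<f(j)\}$.

In a model in which $\kappa$ is countable, the existence of a good triple amounts
to the ill-foundedness of a tree. So if $H$ is $V$-generic for
$\Coll(\omega,\kappa)$, then $N[H]$ contains a good triple. Let $\mathbb B$ be the
completion of this forcing in $N$, and fix names $\dot x,\dot w,\dot f\in N$ which
are forced to form a good triple. There are countably many dense open sets
$D_k\in N$, $k<\omega$, such that any decreasing sequence of conditions meeting
all of them determines a good triple. We need only decide each value of the three
names, each $\dot f^{-1}(\alpha)$ for $\alpha<\kappa$, and enough of $\dot x$ for
each computation $\{e\}^{\dot x}(i,j)$.

Say that a condition $p$ is {\em wide at $n$} if it decides $\dot f\res n$ and the
set of $\delta$ with $p\wedge\|\dot f(n)=\delta\|\neq0$ is unbounded in $\kappa$.
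We call the sequence it decides its {\em stem}, and these $\delta$ its
{\em possible values}.

\medskip
\noindent CLAIM: For every $l$, every condition has an extension which is wide at
some $n\geq l$.
\medskip

\pf Work in $N$, and let $p$ decide $\dot f\res l$. As $\dot f$ is forced to be
onto $\kappa$, there is a least $n$ such that the values which $\dot f(n)$ can
take below $p$ are unbounded. Then $n\geq l$, and there are only countably many
possibilities for $\dot f\res n$ below $p$. For one of them, say $s$, the
condition $p\wedge\|\dot f\res n=s\|$ is wide at $n$. \eop

Fix $r\in2^\omega$. We build decreasing sequences of conditions $p_k$ and $q_k$,
wide at $n_k$ and $m_k$ and with stems $s_k$ and $t_k$ respectively. Start with any
two wide conditions. Stage $k$ has three steps.

{\em Step 1.} If $r(k)=1$, do nothing. If $r(k)=0$, choose in $N$, for each
possible value $\delta$ of $p_k$, a condition $p^\delta\in D_k$ below
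$p_k\wedge\|\dot f(n_k)=\delta\|$ which is wide at some $n>n_k$. Let $s^\delta$ be
its stem. Fix an unbounded set $E$ of values $\delta$ for which $n$ is the same.
Call an ordinal {\em forbidden} if it occurs in $s^\delta$ for all sufficiently
large $\delta\in E$. At most $n$ ordinals are forbidden.

{\em Step 2.} Choose a possible value $\gamma_k$ of $q_k$ which is not forbidden
and is larger than every entry of $s_k$. Let $q_{k+1}\in D_k$ be below
$q_k\wedge\|\dot f(m_k)=\gamma_k\|$ and wide at some $m_{k+1}>m_k$.

{\em Step 3.} We choose a possible value $\delta_k$ of $p_k$ larger than every
entry of $t_{k+1}$, and a condition $p_{k+1}\in D_k$ below
$p_k\wedge\|\dot f(n_k)=\delta_k\|$ which is wide at some $n_{k+1}>n_k$, so that
$$
\gamma_k\mbox{ occurs in }s_{k+1}\quad\mbox{if and only if}\quad r(k)=1.
$$
If $r(k)=1$, take any large enough $\delta_k$, extend to a member of $D_k$ which
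decides $\dot f^{-1}(\gamma_k)$, and apply the Claim with $l$ greater than this
number and $n_k$. If $r(k)=0$, then $\gamma_k$ is not forbidden. So there is a
large enough $\delta_k\in E$ such that $\gamma_k$ does not occur in
$s^{\delta_k}$, and we let $p_{k+1}=p^{\delta_k}$.

The two sequences of conditions determine good triples $(x,w,f)$ and $(y,v,g)$,
with $f(n_k)=\delta_k$ and $g(m_k)=\gamma_k$. Since $\gamma_k$ occurs in $t_{k+1}$
and $\delta_k$ occurs in $s_{k+1}$, we have $\gamma_k<\delta_k<\gamma_{k+1}$.
Therefore
\begin{align*}
n_k&=\min\{n:f(n)>g(m_k)\},\\
m_{k+1}&=\min\{m:g(m)>f(n_k)\},
\end{align*}
and $r(k)=1$ exactly when $f^{-1}(g(m_k))<n_{k+1}$. Given the number $m_0$, these
rules compute $r$ from $x$ and $h=f^{-1}\circ g$. But $h$ is the unique
isomorphism between a well-ordering recursive in $y$ and one recursive in $x$. So
$h$, and with it $r$, is $\Delta^1_1(x,y)$. \eop

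\begin{cor}\label{two}
Suppose that $A$ is analytic and $\sup\{\omega_1^x:x\in A\}=\omega_1$, or that $A$
is $\Sigma^1_2(a)$ and $\omega_1^x>\aleph_1^{L[a]}$ for some $x\in A$. Then every
real is hyperarithmetic in a pair of elements of $A$.
\end{cor}

\pf In the first case take a countable $N$ containing a tree for $A$. In the
second take $N=L[a]$ and the Shoenfield tree for $A$. \eop

If there is a nonconstructible real $r$, then two cannot be reduced to one. The
set $A=\{x:r\notin\Delta^1_1(x)\}$ is analytic. Given an infinite
$\alpha<\omega_1$, take a countable $\beta>\alpha$ such that $L_\beta$ satisfies a
large fragment of ZFC, and two mutually generic filters $H_0,H_1$ for
$\Coll(\omega,\alpha)$ over $L_\beta$. Since
$L_\beta[H_0]\cap L_\beta[H_1]=L_\beta$, one of these two models omits $r$. It
contains a real $x$ coding $\alpha$, and every real hyperarithmetic in $x$. So
$x\in A$ and $\omega_1^x>\alpha$. Thus $A$ satisfies the first hypothesis of
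Corollary \ref{two}, while $r$ is hyperarithmetic in no single element of $A$.

\begin{thm}\label{sigma2}
If $M$ is an inner model and $\R^M$ is $\Sigma^1_2(a)$, then
$\aleph_1^M\leq\aleph_1^{L[a]}$ or $M$ contains every real.
\end{thm}

\pf If $\aleph_1^M>\aleph_1^{L[a]}$, then some real of $M$ codes a well-ordering
of type $\aleph_1^{L[a]}$. By Corollary \ref{two} every real is hyperarithmetic in
two reals of $M$, and so belongs to $M$. \eop

The bound is attained by $M=L[a]$. In Theorem 4 of [VW], the existence of sharps
can therefore be replaced by the countability of $\aleph_1^{L[a]}$ for the
parameter $a$ alone. This hypothesis is necessary unless every real is in $L[a]$.
We do not know whether it also suffices for the conclusion that $\bb^M$ is
countable.

\section{Perfect sets and Martin's Axiom}

The category argument of \S1 also bears on Prikry's problem. Groszek and Slaman
[GS] proved the following theorem for inner models of CH. By Theorem 8 of [VW],
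some assumption on the inner model is needed. We use the classical fact (see
[Fre]) that if $X\subseteq2^\omega$ has size less than $\pp$, then every subset of
$X$ is relatively $F_\sigma$.

\begin{thm}
Suppose $M$ is an inner model of Martin's Axiom, or just of $\pp=\cc$. If $M$
includes a nonempty perfect set $P\subseteq2^\omega$, then $M$ contains every
real.
\end{thm}

\pf Suppose $M$ omits a real. Topological notions refer to the space $P$ unless we
say otherwise.

\medskip
\noindent CLAIM: Let $F=\bigcup_nF_n$ be an $F_\sigma$ subset of $2^\omega$ coded
in $M$, with each $F_n$ closed. Then $F\cap P$ and $P\setminus F$ are not both
dense in any nonempty open set.
\medskip

\pf For $y\in P\setminus F$ let $h_y(n)$ be the least $k$ such that no point of
$F_n$ extends $y\res k$. The functions $h_y$ form an analytic subset of $\R^M$. By
Corollary \ref{bdd} there are reals $z_j$, $j<\omega$, such that each $h_y$ is
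everywhere bounded by some $z_j$. The sets
$$
H_j=\{y\in P:\mbox{for all $n$, no point of $F_n$ extends }y\res z_j(n)\}
$$
are closed, disjoint from $F$, and cover $P\setminus F$. By the Baire category
theorem, every nonempty open set has a nonempty open subset which is included in
some $F_n$ or in some $H_j$. \eop

In $M$ enumerate $2^\omega$ in order type $\cc^M$, and let $X_\gamma$ be the set of
the first $\gamma$ points. For a nonmeager set $Q\subseteq P$ let
$\gamma(Q)\leq\cc^M$ be the least $\gamma$ such that $X_\gamma\cap Q$ is somewhere
dense. This is a limit ordinal, since $P$ has no isolated points. It has countable
cofinality, since $X_{\gamma(Q)}\cap Q$ has a countable dense subset. By
minimality it follows that $X_{\gamma(Q)}\cap Q$ is meager, and hence that
$\gamma(Q)<\cc^M$.

Let $\gamma=\gamma(P)$, and let $O$ be a nonempty open set in which
$X_\gamma\cap P$ is dense. Then $Q=O\setminus X_\gamma$ is nonmeager. Let
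$\delta=\gamma(Q)$. There is a nonempty open subset of $O$ in which both
$X_\gamma\cap P$ and $(X_\delta\setminus X_\gamma)\cap P$ are dense. In $M$ the set
$X_\delta$ has size less than $\pp$, so some $F_\sigma$ set coded in $M$ includes
$X_\gamma$ and is disjoint from $X_\delta\setminus X_\gamma$. This contradicts the
Claim. \eop

\end{document}
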